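\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}\,}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Meas}{\mathrm{Meas}^k}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{$\Gamma$-convergence and coercivity of the fractional length\\ and of its $k$-dimensional analogue}
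\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
\noindent Seguin showed that the fractional length of a $C^1$ curve, multiplied by $1-\sigma$, tends to a multiple of its length as $\sigma\uparrow1$, and Mihaila and Seguin extended this to $C^1$ submanifolds. We prove that the limit formula holds for every flat chain modulo $2$, of finite or infinite mass, in every dimension and codimension. It also holds in the sense of $\Gamma$-convergence, with the same constant and with the accompanying compactness. The main estimate is valid for all $\sigma\in(0,1)$ and identifies the fractional measure of a cycle with an interpolation norm between the mass and the flat norm. An isoperimetric inequality and the solvability of Plateau's problem follow for the whole range of $\sigma$.
\end{abstract}

\section{Introduction}

\subsection{Background}

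For $0<\sigma<1$, the $\sigma$-perimeter of a bounded set $E\subseteq\Real^n$ is a multiple of the integral of $|x-y|^{-n-\sigma}$ over $E\times E^c$; see Visintin \cite{V91} and Caffarelli, Roquejoffre, and Savin \cite{CRS10}. After multiplication by $1-\sigma$ it converges to the classical perimeter as $\sigma\uparrow1$. By the work of Bourgain, Brezis, and Mironescu \cite{BBM01} and D\'avila \cite{D02}, this is true without any regularity of $E$, even when the perimeter is infinite. Ponce \cite{P04} and Ambrosio, De Philippis, and Martinazzi \cite{ADM11} proved $\Gamma$-convergence and compactness. For fixed $\sigma$, compactness and an isoperimetric inequality follow from Sobolev embeddings.

Paroni, Podio-Guidugli, and Seguin \cite{PPS18} extended the $\sigma$-perimeter to hypersurfaces with boundary by counting the segments that cross the surface an odd number of times. Seguin \cite{S20} replaced segments by discs to define the fractional length $\Len_\sigma$ of a curve in $\Real^n$, and Mihaila and Seguin \cite{MS23} treated all dimensions $k<n$. Their definition is as follows. Set $d:=n-k$. Given a point $p$, a unit simple $k$-vector $\bom$, and $r>0$, let $D=D(p,\bom,r)$ be the $d$-dimensional disc with center $p$ and radius $r$ that is orthogonal to $\bom$. Let $\cD$ be the set of all triples $(p,\bom,r)$, with the product Hausdorff measure $dp\,d\bom\,dr$. For a $k$-dimensional manifold $\cM$, let $\langle\cM,D\rangle\in\{0,1\}$ be the parity of the number of points in $\cM\cap D$. Then, for an open set $\Omega$,
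\begin{equation}\label{defMeas}
\Meas_\sigma(\cM,\Omega):=\int_{\{\partial D\cap\Omega\neq\emptyset\}}\langle\cM,D\rangle\,r^{-d-\sigma}\,dp\,d\bom\,dr ,
\end{equation}
and $\Len_\sigma$ is the case $k=1$. The limit theorem of \cite{S20} for $k=1$, and of \cite{MS23} in general, states that if $\Omega$ is bounded and contains the compact $C^1$ manifold $\cM$, possibly with boundary, then
\begin{equation}\label{oldlim}
\lim_{\sigma\uparrow1}(1-\sigma)\Meas_\sigma(\cM,\Omega)=c_{n,k}\,\cH^k(\cM).
\end{equation}
Writing $\alpha_d$ for the volume of the unit ball in $\Real^d$ and fixing a unit simple $k$-vector $\bom_0$, the constant is
\begin{equation}\label{const}
c_{n,k}:=\alpha_d\int|\bom\cdot\bom_0|\,d\bom,\qquad\text{so that}\quad c_{n,1}=2\alpha_{n-1}^2=\frac{4\pi^{n-1}}{\Gamma(\frac{n+1}2)\Gamma(\frac{n-1}2)(n-1)}.
\end{equation}
The first variation of \eqref{defMeas} is computed in \cite{S20,MS26}.

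Other fractional masses have been proposed in higher codimension. Cicalese, Heilmann, Kubin, Onoue, and Ponsiglione \cite{CHKOP24} defined one for $1$-currents and proved a pointwise limit, as well as compactness for a fixed parameter. For the mass proposed by Serra \cite{Se24}, which is defined through sphere-valued maps, Caselli, Freguglia, and Picenni \cite{CFP24,CFP26} proved $\Gamma$-convergence, equi-coercivity, and an isoperimetric inequality in codimension two. These are different functionals. For \eqref{defMeas} with $d\geq2$, the best limit theorem that we have found in the literature is \eqref{oldlim}. It concerns one fixed manifold, and so gives no information about sequences or minimizers.

\subsection{Extension and motivation}

Since \eqref{defMeas} depends only on parities, its natural domain is the group of flat chains modulo $2$. This group carries a mass $\bM$ and a flat norm, and its elements of finite mass are the rectifiable sets of finite $\cH^k$-measure. Let $1\leq k<n$, and consider chains supported in a compact subset of a bounded, open set $\Omega$. Our main result, Theorem~\ref{thmlim}, has three parts.
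\begin{enumerate}
\item For every flat chain $T$, $(1-\sigma)\Meas_\sigma(T,\Omega)\to c_{n,k}\bM(T)\in[0,\infty]$ as $\sigma\uparrow1$.
\item If $\sigma_j\to1$ and $T_j\to T$ in the flat norm, then $\liminf_j(1-\sigma_j)\Meas_{\sigma_j}(T_j,\Omega)\geq c_{n,k}\bM(T)$.
\item A sequence with $(1-\sigma_j)\Meas_{\sigma_j}(T_j,\Omega)$ bounded is relatively compact if and only if the sequence of boundaries $\partial T_j$ is.
\end{enumerate}
The first two parts give $\Gamma$-convergence. The condition in the third holds, for example, for cycles, for chains with a common boundary, and for curves with a bounded number of endpoints.

These statements rest on an estimate that holds for every $\sigma\in(0,1)$. If $Z$ is a cycle and $\bF_r$ is the flat norm at scale $r$, then
\begin{equation}\label{introeq}
C^{-1}\Meas_\sigma(Z,\Real^n)\leq\int_0^\infty\bF_r(Z)\,r^{-\sigma}dr\leq C\sigma^{-d-3}\,\Meas_\sigma(Z,\Real^n),
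\end{equation}
where $C$ depends only on $n$. The middle term is a real interpolation norm between the mass and the flat norm; related spaces of currents were studied by Z\"ust \cite{Z19} and Bouafia \cite{B25}. For every $\sigma\in(0,1)$ we also obtain an isoperimetric inequality, compactness, the density of polyhedral chains, and solutions of Plateau's problem. As $\sigma\uparrow1$, these solutions converge along subsequences to mass minimizers. We do not claim that the power of $\sigma$ in \eqref{introeq} is optimal, and we do not study the regularity of minimizers.

When $d=1$, different scales can be compared because a segment is a union of shorter segments. When $d\geq2$, discs do not tile, and cancellation modulo $2$ is harder to control. For instance, Steinerberger \cite{St26} showed that the set of points covered an odd number of times by an odd number of unit discs in the plane can have area less than $\pi$. We compare discs with cubes by growing and merging balls, as Jerrard \cite{J99} and Sandier \cite{Sa98} did for Ginzburg--Landau vortices. Only odd balls are grown, as in the matching algorithm of Goemans and Williamson \cite{GW95}. Balls are merged at the weighted center used by Goodman and Goodman \cite{GG45}. The key observation, which is in the spirit of Bang's solution of the plank problem \cite{Ba51}, is that this way of merging preserves a measure on the set of balls.

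Section~\ref{sectchains} extends \eqref{defMeas} to flat chains and collects preliminary facts. The ball construction is carried out in Section~\ref{sectballs}. Section~\ref{sectfixed} contains the results for fixed $\sigma$, and Section~\ref{sectlim} the limit theorem. The version of the deformation theorem that we need is proved in the Appendix.

\section{Chains and sets of discs}\label{sectchains}

Let $0\leq k<n$ and $d=n-k$. The case $k=0$ is auxiliary and will be applied inside $d$-dimensional planes. The letter $C$ denotes positive constants that depend only on $n$. All chains have coefficients in $\Int_2$. Thus, a polyhedral $0$-chain is a finite set, and its mass is its cardinality.

For a polyhedral $k$-chain $T$ and $r>0$, set
\begin{equation}\label{defF}
\bF_r(T):=\inf\{\bM(R)+r^{-1}\bM(S)\ |\ T=R+\partial S\},\qquad \bF:=\bF_1.
\end{equation}
The flat chains are the completion of the polyhedral chains with respect to $\bF$. The boundary operator and each $\bF_r$ extend by continuity, and $\bM(T)$ is the least value of $\liminf\bM(T_j)$ over polyhedral sequences $T_j\to T$. A cycle is a chain with zero boundary; every $0$-chain counts as a cycle. For compact $K$, let $\cF_k(K)$ be the closed set of flat $k$-chains that, for each open $U\supseteq K$, are limits of polyhedral chains lying in $U$. Notice that $\bF_r(T)$ is nonincreasing in $r$, and that
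\begin{equation}\label{rFr}
\lim_{r\downarrow0}r\bF_r(T)=0,
\end{equation}
because $r\bF_r(T)\leq\bF(T+T')+r\bM(T')$ for $r\leq1$ and every polyhedral $T'$.

Let $dP$ be the invariant measure on affine $d$-planes, normalized so that Crofton's formula $\int\#(\cM\cap P)\,dP=\cH^k(\cM)$ holds for $k$-rectifiable sets. For a polyhedral $(k+1)$-chain $S$ we have $\partial(S\cap P)=(\partial S)\cap P$ for a.e.\ $P$, and $\int\bM(S\cap P)\,dP\leq C\bM(S)$. Hence, for polyhedral $T$,
\begin{equation}\label{defPhi}
\Phi_r(T):=\int\bF_r(T\cap P)\,dP\leq C\bF_r(T),
\end{equation}
where $\bF_r(T\cap P)$ is computed in $P$. By continuity, every flat $k$-chain has slices $T\cap P$, which are flat $0$-chains defined for a.e.\ $P$, and \eqref{defPhi} continues to hold. We use the following standard facts; see Fleming \cite{F66}, Federer \cite[4.2.26, 4.3]{Fed}, and White \cite{W99b}.
\begin{enumerate}
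\item[(F1)] Formula \eqref{defF} holds for flat chains $T$, with $R$ and $S$ ranging over flat chains. The mass is lower semicontinuous.
\item[(F2)] A bounded, countably $k$-rectifiable Borel set $\cM$ with $\cH^k(\cM)<\infty$ defines a chain in $\cF_k(\bar\cM)$ of mass $\cH^k(\cM)$. Every compactly supported flat chain of finite mass is of this form.
\item[(F3)] The slices of such a chain are the finite sets $\cM\cap P$, for a.e.\ $P$.
\end{enumerate}

For a finite set $X\subseteq\Real^d$, let $X(A)\in\{0,1\}$ be the parity of $\#(X\cap A)$. With $B(p,r)$ denoting a closed ball, set
\[
N_r(X):=\frac1{\alpha_dr^d}\int_{\Real^d}X(B(p,r))\,dp.
\]
This quantity is subadditive in $X$. Since $B(x,r)$ and $B(y,r)$ have a symmetric difference of volume at most $d\alpha_dr^{d-1}|x-y|$, we have
\begin{equation}\label{Nbasic}
N_r(X)\leq\#X\qquad\text{and}\qquad N_r(\partial Y)\leq d\,\bM(Y)/r
\end{equation}
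for every polyhedral $1$-chain $Y$. Thus $N_r(X)\leq d\,\bF_r(X)$, and the function $X(B(\cdot,r))\in L^1(\Real^d)$ is defined by continuity for all flat $0$-chains $X$.

If $T$ is a flat $k$-chain and $P$ is the plane of the disc $D$, set $\langle T,D\rangle:=(T\cap P)(D)$, and define $\Meas_\sigma(T,\Omega)$ by \eqref{defMeas}. By (F3), this agrees with the original definition for manifolds. Set
\[
N_r(T):=\int N_r(T\cap P)\,dP,\qquad I_\sigma^a(T):=\int_0^aN_r(T)\,r^{-\sigma}dr\qquad(0<a\leq\infty).
\]
Both $N_r$ and $\Phi_r$ are subadditive, and
\begin{equation}\label{bounds}
N_r(T)\leq C\bF_r(T),\qquad N_r(T)\leq\bM(T),\qquad\Phi_r(T)\leq\bM(T).
\end{equation}
The first of these inequalities and \eqref{defPhi} show that $N_r$ and $\Phi_r$ are continuous in the flat norm. The other two then follow from the polyhedral case, which is Crofton's formula. By the area formula, the planes $x+\bom^\perp$, with $x$ in the span of $\bom$, carry $dx\,d\bom$ to $(c_{n,k}/\alpha_d)\,dP$. Therefore
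\begin{equation}\label{Fubini}
\iint\langle T,D(p,\bom,r)\rangle\,dp\,d\bom=c_{n,k}\,r^dN_r(T),\qquad\Meas_\sigma(T,\Real^n)=c_{n,k}I_\sigma^\infty(T).
\end{equation}

From now on, $\Omega$ is bounded and open, $K\subseteq\Omega$ is compact, and $a_0:=\frac13\operatorname{dist}(K,\Real^n\setminus\Omega)$.

\begin{lemma}\label{lemcut}
The functional $\Meas_\sigma(\cdot,\Omega)$ is subadditive and lower semicontinuous in the flat norm. Moreover, there is a $C_*=C_*(n,K,\Omega)$ such that
\[
c_{n,k}I_\sigma^{a_0}(T)\leq\Meas_\sigma(T,\Omega)\leq c_{n,k}I_\sigma^{a_0}(T)+C_*/\sigma\qquad\text{for all }T\in\cF_k(K).
\]
\end{lemma}

\begin{proof}
Subadditivity is clear. If $T_j\to T$, then \eqref{bounds} and \eqref{Fubini} show that $\langle T_j,D\rangle\to\langle T,D\rangle$ a.e.\ along a subsequence, so Fatou's lemma gives lower semicontinuity.

If $T\in\cF_k(K)$, then $\langle T,D\rangle=0$ for a.e.\ disc whose closure misses $K$, and a closed disc of radius at most $a_0$ that meets $K$ lies in $\Omega$. The discs with $r\leq a_0$ therefore contribute exactly $c_{n,k}I_\sigma^{a_0}(T)$. Now let $\Omega\subseteq B(0,L)$ and suppose that $\partial D(p,\bom,r)$ meets $\Omega$. The component of $p$ along $\bom$ has length at most $L$, and the length of the orthogonal component is within $L$ of $r$. Such $p$ fill a set of volume at most $CL^{k+1}(r+L)^{d-1}$. Hence the discs with $r>a_0$ whose boundary meets $\Omega$ have total measure at most $C_*/\sigma$ with respect to $r^{-d-\sigma}dp\,d\bom\,dr$.
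\end{proof}

The next lemma will yield the sharp constant in the $\Gamma$-limit.

\begin{lemma}\label{lemsharp}
For every flat chain $T$ and $r>0$,
\[
|N_r(T)-\Phi_r(T)|\leq2(d+1)\big(\Phi_r(T)-\Phi_{2r}(T)\big).
\]
\end{lemma}

\begin{proof}
By slicing and continuity, it suffices to consider a finite set $X\subseteq\Real^d$, for which $\Phi_r=\bF_r$. Write $X=X_0+\partial Y$ with $\#X_0+\bM(Y)/r\leq\bF_r(X)+\ve$. If two points of $X_0$ are within $2r$ of each other, we can remove them and add the segment joining them to $Y$ without increasing this sum. So we may assume that there are no such points, and then $N_r(X_0)=\#X_0$. By \eqref{Nbasic},
\[
|N_r(X)-\bF_r(X)|\leq(d+1)\bM(Y)/r+\ve.
\]
On the other hand, $\bF_{2r}(X)\leq\#X_0+\bM(Y)/(2r)\leq\bF_r(X)+\ve-\bM(Y)/(2r)$. Combine these inequalities and let $\ve\to0$.
\end{proof}

We also need to count odd cubes. Choose $O\in O(n)$ and $y\in[0,\rho)^n$ uniformly at random, and let $\Ex$ denote the expectation. The dual grid is the cubical grid with vertices $O(y+\rho\Int^n)$, and the primal grid has its vertices at the centers of the dual cubes. Each primal $k$-cell $G$ crosses exactly one dual $d$-cell $G^*$. For polyhedral $T$, set
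\[
\Pi_\rho T:=\sum_G\langle T,G^*\rangle\,G,\qquad Q_\rho(T):=\Ex\bM(\Pi_\rho T),
\]
where $\langle T,G^*\rangle$ is the parity of $\#(T\cap G^*)$. In particular, for a finite set $X\subseteq\Real^d$,
\begin{equation}\label{Qzero}
Q_\rho(X)=\rho^{-d}\,\Ex\int_{\Real^d}X(p+\rho O\cQ)\,dp,\qquad\cQ:=[-\tfrac12,\tfrac12]^d.
\end{equation}
The following form of White's deformation theorem \cite{W99a} is proved in the Appendix.

\begin{lemma}\label{lemgrid}
For every flat chain $T$, the finite sum of cells $\Pi_\rho T$ is defined almost surely by continuity. It is additive in $T$, and $\partial\Pi_\rho T=\Pi_\rho\partial T$. If $T\in\cF_k(K)$, then $\Pi_\rho T$ lies within $\sqrt n\rho$ of $K$. Moreover:
\begin{enumerate}
\item\label{g1} $Q_\rho(T)$ is a multiple of $\int Q_\rho(T\cap P)\,dP$, the factor depending only on $n$ and $k$, and $Q_\rho(T)\leq C\Phi_\rho(T)\leq C\bM(T)$.
\item\label{g2} $\Ex\bF(\Pi_\rho T)\leq C\bF(T)$, and $\Ex\bF(T+\Pi_\rho T)\to0$ as $\rho\to0$.
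\item\label{g3} If $Z$ is a cycle and the sum below is finite, there is a random chain $S$ with
\[
\partial S=Z+\Pi_\rho Z\qquad\text{and}\qquad\Ex\bM(S)\leq C\sum_{j\geq1}2^{-j}\rho\,Q_{2^{-j}\rho}(Z).
\]
\end{enumerate}
\end{lemma}

\section{Odd balls and odd cubes}\label{sectballs}

In this section we bound the number of odd cubes by the number of odd balls. Associate with a ball $B=B(x,r)$ in $\Real^d$ the vector $\bv(B):=(r,rx)\in\Real^{1+d}$. If $B(x_1,r_1)$ and $B(x_2,r_2)$ intersect, their \emph{merger} is the ball whose vector is the sum of their vectors, namely
\[
B\Big(\frac{r_1x_1+r_2x_2}{r_1+r_2},\,r_1+r_2\Big).
\]
It contains both balls, since its center is within $r_2$ of $x_1$ and within $r_1$ of $x_2$.

Fix a finite list of balls $B_1,\dots,B_\ell$. Given any ball $B'$, merge it with the first $B_i$ that it meets, merge the result with the first of the remaining $B_i$ that it meets, and so on. Stop when the current ball meets none of the remaining $B_i$, and call this ball the \emph{completion} of $B'$.

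\begin{lemma}\label{lemmerge}
Completion is an injective map on the set of balls. It carries each Borel set of balls to a Borel set of the same measure with respect to $r^d\,dx\,dr$.
\end{lemma}

\begin{proof}
Let $B''$ be the completion of $B'$, and let $I$ index the balls that were absorbed. Then $\bv(B'')=\bv(B')+\sum_{i\in I}\bv(B_i)$. The ball $B''$ contains $B_i$ for $i\in I$ and is disjoint from $B_i$ for $i\notin I$. Hence $B''$ determines $I$, and therefore $B'$. In the coordinates $\bv$, the map is a translation on each of finitely many Borel sets, and Lebesgue measure in these coordinates is $r^d\,dx\,dr$.
\end{proof}

\begin{proposition}\label{propkey}
For every flat $k$-chain $T$, every $s\in(0,1)$, and every $\rho>0$,
\begin{equation}\label{key}
Q_\rho(T)\leq Cs^{-d-1}\rho^{s-1}\int_0^\rho N_r(T)\,r^{-s}dr.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a local estimate.} By Item~\ref{g1} of Lemma~\ref{lemgrid} and scaling, it suffices to treat a flat $0$-chain $X$ in $\Real^d$ with $\rho=1$. We will show that, for $0<\tau<1$,
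\begin{equation}\label{trunc}
Q_1(X)\leq C\tau\bF_\tau(X)+Cs^{-d-1}\int_\tau^1N_r(X)\,r^{-s}dr,
\end{equation}
with $C$ independent of $\tau$. By \eqref{rFr}, the result follows on letting $\tau\to0$. Every term in \eqref{trunc} is continuous in the flat norm, so we may assume that $X$ is a finite set.

Write $X=X_0+\partial Y$ with $X_0$ and $Y$ polyhedral, and subdivide $Y$ into segments of length at most $\tau$. The \emph{initial balls} are the balls of radius $\tau$ centered at the points of $X_0$, together with the balls that have these segments as diameters. They cover $X$, and their radii add up to at most $\tau\#X_0+\bM(Y)$. Let $U$ be the open ball of radius $L:=\sqrt d+2$ centered at the origin. Let $m$ be the sum of the radii of the initial balls that meet $U$, and set
\[
J:=\int_\tau^1\int_UX(B(c,R))\,R^{-d-s}\,dc\,dR.
\]
We claim that
\begin{equation}\label{local}
\int_\cQ X(p+\cQ)\,dp\leq C(m+s^{-d-1}J).
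\end{equation}
Granting this, sum \eqref{local} over all integer translates of $\cQ$ and $U$. Each point and each initial ball meets at most $C$ translates of $U$. Taking the infimum over the decompositions of $X$, and averaging over rotations as in \eqref{Qzero}, gives \eqref{trunc}.

\emph{Step 2: families of balls.} Call a ball $B$ odd or even according as $X(B)$ is $1$ or $0$. A finite family of pairwise disjoint balls is \emph{admissible} if each initial ball that meets $U$ is contained in one of its members. The members then cover $X\cap U$. A member contained in $U$ contains every initial ball that it meets, and hence contains an even number of points of $\partial Y$. If such a member is odd, it must contain a point of $X_0$, so its radius is at least $\tau$.

Set $\delta(x):=\max\{L-|x|,0\}$. A member $B(x,r)$ is \emph{active} if it is odd and $r\leq\delta(x)/(10L)$. In this case
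\begin{equation}\label{active}
\tau\leq r\leq\tfrac1{10},\qquad B(x,2r)\subseteq U,\qquad\delta\geq\tfrac12\delta(x)\ \text{ on }B(x,2r).
\end{equation}
Set $\gamma:=s/(d+1)$ and $g(r):=2-\min\{r,1\}^\gamma$. The \emph{cost} of a family with radii $r_i$ is $\sum_ir_ig(r_i)$. Since $g$ is nonincreasing, merging two balls does not increase the cost. Thus, by repeatedly merging intersecting pairs among the initial balls that meet $U$, we obtain an admissible family of cost at most $2m$.

\emph{Step 3: growing an active ball.} Suppose that the current family has an active member. Choose one, $B=B(x,r)$, for which $r/\delta(x)$ is smallest, and set
\[
t:=\tfrac15\gamma\,r^{1+\gamma}.
\]
The \emph{seeds} are the balls $B(z,u)$ with $|z-x|\leq u-r\leq t$. Each seed contains $B$. Let $\cO$ be the set of completions of the seeds with respect to the members other than $B$. There are two cases.

\emph{Case (a): some ball in $\cO$ has radius $R\geq3r/2$.} Replace $B$ and the members absorbed by this ball, whose radii we call $r_i$, with this ball. The new family is admissible. Since $R\leq r+t+\sum r_i$ and $g\leq2$,
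\[
Rg(R)\leq rg(3r/2)+2t+\sum r_ig(r_i).
\]
Also, $rg(r)-rg(3r/2)=((3/2)^\gamma-1)r^{1+\gamma}\geq\gamma\log(3/2)\,r^{1+\gamma}\geq2t$. So the cost does not increase.

\emph{Case (b): every ball in $\cO$ has radius less than $3r/2$.} Let $B(c,R)\in\cO$. Since it contains $B$, it lies in $B(x,2R-r)\subseteq B(x,2r)\subseteq U$. Each member $B(x_i,r_i)$ that it absorbed has $r_i<r/2$, and so $r_i/\delta(x_i)<r/\delta(x)$ by \eqref{active}. By the choice of $B$, all these members are even. As $B(c,R)$ is disjoint from the remaining members, it is odd. Thus $\cO$ lies in the domain of integration of $J$, and $X(B(c,R))=1$ on $\cO$.

The seeds have radius at least $r$ and fill a set of $dz\,du$-measure $\alpha_dt^{d+1}/(d+1)$. Lemma~\ref{lemmerge} and the identity $(1+\gamma)(d+1)=d+1+s$ give
\begin{equation}\label{gain}
\int_\cO R^{-d-s}\,dc\,dR\geq\Big(\frac{3r}2\Big)^{-2d-s}\,\frac{\alpha_d\,r^dt^{d+1}}{d+1}\geq C^{-1}s^{d+1}r.
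\end{equation}
In this case, replace $B$ with $B(x,2r)$ and merge intersecting pairs until the family is disjoint again. The new family is admissible, and the cost has increased by at most $rg(r)\leq2r$.

\emph{Step 4: the total cost.} Repeat Step~3 as long as there is an active member. The number of members never increases. Whenever it stays the same, one radius in $[\tau,\frac1{10}]$ is multiplied by at least $3/2$ and the others are unchanged. Hence the process stops.

The sets $\cO$ arising in different occurrences of Case~(b) are disjoint. Indeed, suppose that $B(c,R)$ belongs to the set associated with $B(x,r)$ and also to that of a later ball $B(x',r')$. Then $B(c,R)$ contains both balls, and $r,r'>2R/3$. At the later time some member contains $B(x,2r)$. This member is not $B(x',r')$, because $r'\leq R<2r$. So $B(x,r)$ and $B(x',r')$ are disjoint balls inside $B(c,R)$. This forces $r+r'\leq R$, a contradiction.

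It now follows from \eqref{gain} that the cost of the final family, and hence the sum of its radii, is at most
\[
\Lambda:=2m+Cs^{-d-1}J.
\]
If $\Lambda\geq1/(10L)$, then \eqref{local} holds because $\cQ$ has volume one. Otherwise, any member $B(x,r)$ that meets $[-1,1]^d$ has $r<1/(10L)$ and $\delta(x)\geq1$. Since it is not active, it is even. Consequently, $X(p+\cQ)=0$ for each $p\in\cQ$ such that the boundary of $p+\cQ$ meets no member. The points $p\in\cQ$ for which this boundary meets a given ball of radius $r$ fill a set of volume at most $4dr$. The left-hand side of \eqref{local} is therefore at most $4d\Lambda$.
\end{proof}

\section{Fractional measure for fixed $\sigma$}\label{sectfixed}

We first prove the comparison \eqref{introeq}, which by \eqref{Fubini} is the case $a=\infty$ of the next theorem.

\begin{theorem}\label{thmequiv}
Let $0<\sigma<1$ and $0<a\leq\infty$. For every flat $k$-cycle $Z$,
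\begin{equation}\label{equiv}
C^{-1}I_\sigma^a(Z)\leq\int_0^a\bF_r(Z)\,r^{-\sigma}dr\leq C\sigma^{-d-3}I_\sigma^a(Z).
\end{equation}
For every flat $k$-chain $T$,
\begin{equation}\label{equivPhi}
\int_0^a\Phi_r(T)\,r^{-\sigma}dr\leq C\sigma^{-d-3}I_\sigma^a(T).
\end{equation}
If $T\in\cF_k(K)$, then $\Meas_\sigma(T,\Omega)$ is finite if and only if $\int_0^1\bF_r(T)\,r^{-\sigma}dr$ is finite.
\end{theorem}

\begin{proof}
The first inequality in \eqref{equiv} follows from \eqref{bounds}. Proposition~\ref{propkey} with $s=\sigma/2$ gives
\[
\int_0^aQ_\rho(Z)\rho^{-\sigma}d\rho\leq C\sigma^{-d-1}\int_0^aN_r(Z)\,r^{-\sigma/2}\int_r^\infty\rho^{-1-\sigma/2}\,d\rho\,dr\leq C\sigma^{-d-2}I_\sigma^a(Z).
\]
By Item~\ref{g3} of Lemma~\ref{lemgrid}, $\bF_\rho(Z)\leq C\sum_{j\geq0}2^{-j}Q_{2^{-j}\rho}(Z)$. Hence
\[
\int_0^a\bF_\rho(Z)\rho^{-\sigma}d\rho\leq C\sum_{j\geq0}2^{-j\sigma}\int_0^aQ_\rho(Z)\rho^{-\sigma}d\rho\leq C\sigma^{-d-3}I_\sigma^a(Z).
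\]
Applying this to the $0$-chains $T\cap P$ and integrating over $P$ yields \eqref{equivPhi}.

For the last statement, use (F1) to write $T=Z+R$, where $Z$ is a cycle and $\bM(R)<\infty$. Adding $R$ changes $N_r$ and $\bF_r$ by at most $\bM(R)$, so the statement follows from \eqref{equiv} and Lemma~\ref{lemcut}.
\end{proof}

We record two consequences. First, for every flat chain $T$,
\begin{equation}\label{Qpoint}
Q_\rho(T)\leq C\sigma^{-d-1}(1-\sigma)\rho^{\sigma-1}I_\sigma^\rho(T).
\end{equation}
For $\sigma\leq1/2$ this follows from \eqref{key} with $s=\sigma$. For $\sigma>1/2$ it follows from \eqref{equivPhi}, the bound $Q_\rho\leq C\Phi_\rho$, and the inequality
\begin{equation}\label{mono}
\rho^{1-\sigma}\Phi_\rho(T)\leq(1-\sigma)\int_0^\rho\Phi_r(T)\,r^{-\sigma}dr,
\end{equation}
which holds because $\Phi_r$ is nonincreasing in $r$. Second, if $Z$ is a cycle, then by \eqref{Qpoint} the chain $S$ in Lemma~\ref{lemgrid} satisfies
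\begin{equation}\label{Spoint}
\Ex\bM(S)\leq C\sigma^{-d-2}(1-\sigma)\rho^\sigma I_\sigma^\rho(Z).
\end{equation}
For the rest of this section and in the next one, $1\leq k<n$.

\begin{theorem}\label{thmiso}
Let $0<\sigma<1$. Every flat $k$-cycle $Z$ with $\Meas_\sigma(Z,\Real^n)<\infty$ is the boundary of a chain $S$ such that
\[
\bM(S)^{\frac{k+1-\sigma}{k+1}}\leq C\sigma^{-d-2}(1-\sigma)\,\Meas_\sigma(Z,\Real^n).
\]
If $Z\in\cF_k(K)$ and $\Omega$ is convex, then $\Meas_\sigma(Z,\Real^n)=\Meas_\sigma(Z,\Omega)$.
\end{theorem}

\begin{proof}
By \eqref{Qpoint}, $Q_\rho(Z)\leq A\rho^{\sigma-1}$ for all $\rho$, where $A:=C\sigma^{-d-1}(1-\sigma)I_\sigma^\infty(Z)$. If $A=0$, then $Z=0$ by Item~\ref{g2} of Lemma~\ref{lemgrid}. Otherwise, choose $\rho$ with $\rho^{k+1-\sigma}=2A$, so that $Q_\rho(Z)\leq\rho^k/2$. A nonzero sum of $k$-cells has mass at least $\rho^k$, so $\Pi_\rho Z=0$ with probability at least $1/2$. By \eqref{Spoint}, $\Ex\bM(S)\leq C\sigma^{-1}\rho^{k+1}$. Hence there is a grid for which $\partial S=Z$ and $\bM(S)\leq2C\sigma^{-1}\rho^{k+1}$. This gives the inequality.

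If $\Omega$ is convex, a polyhedral cycle in $\Omega$ bounds a cone in $\Omega$. It therefore has even intersection with a.e.\ disc whose boundary misses $\Omega$. The same is true of $Z$, since it is a limit of the cycles $\Pi_\rho Z$.
\end{proof}

The compactness theorem below allows $\sigma$ to vary, so it covers both fixed $\sigma$ and the limit $\sigma\uparrow1$.

\begin{theorem}\label{thmcpt}
Let $0<\sigma_0\leq\sigma_j<1$, and let $T_j\in\cF_k(K)$ satisfy
\[
\sup_j\,(1-\sigma_j)\Meas_{\sigma_j}(T_j,\Omega)<\infty.
\]
Then $\{T_j\}$ is relatively compact in the flat norm if and only if $\{\partial T_j\}$ is.
\end{theorem}

\begin{proof}
The condition is necessary because $\partial$ is continuous. For the converse, we may assume that $\partial T_j$ converges, and it suffices to show that $\{T_j\}$ is totally bounded.

Notice first that if $\eta>0$ is small, depending only on $n$, then a $(k-1)$-cycle of flat norm less than $\eta$ bounds a chain of mass at most $C\eta$. To see this, write the cycle as $W+\partial V$ with $\bM(W)+\bM(V)<\eta$. Then $W$ is a cycle and $Q_r(W)\leq C\eta$ for all $r$. Hence $\Pi_1W=0$ with probability at least $1/2$, and Item~\ref{g3} of Lemma~\ref{lemgrid} provides a chain of mass at most $C\eta$ with boundary $W$.

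Fix such an $\eta$, and choose $j_0$ so that $\bF(\partial T_j+\partial T_{j_0})<\eta$ for $j\geq j_0$. There are chains $R_j$ with $\partial R_j=\partial T_j+\partial T_{j_0}$ and $\bM(R_j)\leq C\eta$. By (F1), there is a chain $R$ of finite mass with $\partial R=\partial T_{j_0}$. Thus $Z_j:=T_j+R+R_j$ is a cycle. By \eqref{Qpoint} and Lemma~\ref{lemcut},
\[
Q_\rho(Z_j)\leq Q_\rho(T_j)+C\bM(R+R_j)\leq A\rho^{\sigma_0-1}\qquad\text{for }\rho\leq\min\{a_0,1\},
\]
with $A$ independent of $j\geq j_0$ and $\rho$. Applying Item~\ref{g3} of Lemma~\ref{lemgrid} to $Z_j$, and Item~\ref{g2} to $R_j$, we obtain
\[
\Ex\bF(T_j+\Pi_\rho T_j)\leq CA\sigma_0^{-1}\rho^{\sigma_0}+\Ex\bF(R+\Pi_\rho R)+C\eta.
\]
Fix $\rho$ so small that the first two terms on the right add up to at most $\eta$. Then each $T_j$ with $j\geq j_0$ is within $C\eta$ of a sum of cells, of some grid of side $\rho$, lying within $\sqrt n\rho$ of $K$. Such sums are images of finitely many polyhedral chains under a compact set of isometries, so they form a totally bounded set. As $\eta$ was arbitrarily small, the result follows.
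\end{proof}

\begin{corollary}\label{corPlat}
Let $0<\sigma<1$, and let $T_0\in\cF_k(K)$ satisfy $\Meas_\sigma(T_0,\Omega)<\infty$. Then $\Meas_\sigma(\cdot,\Omega)$ attains its minimum on $\{T\in\cF_k(K)\ |\ \partial T=\partial T_0\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmcpt} to a minimizing sequence, and use the lower semicontinuity in Lemma~\ref{lemcut}.
\end{proof}

Together with lower semicontinuity, the next result shows that our extension of $\Meas_\sigma$ coincides with the relaxation of its values on polyhedral chains.

\begin{proposition}
Let $0<\sigma<1$, and let $T\in\cF_k(K)$ satisfy $\Meas_\sigma(T,\Omega)<\infty$. There are polyhedral chains $T_j$ in $\Omega$, which are cycles if $T$ is, such that $T_j\to T$ and $\Meas_\sigma(T+T_j,\Omega)\to0$. In particular, $\Meas_\sigma(T_j,\Omega)\to\Meas_\sigma(T,\Omega)$.
\end{proposition}

\begin{proof}
Write $T=Z+R$, where $Z$ is a cycle and $\bM(R)<\infty$, so that $I_\sigma^{a_0}(Z)<\infty$. For each $r$, the quantity $\Ex N_r(R+\Pi_\rho R)$ is at most $C\bM(R)$ and tends to zero with $\rho$. Hence $\Ex I_\sigma^{a_0}(R+\Pi_\rho R)\to0$.

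Next, bound $N_r(Z+\Pi_\rho Z)$ by $N_r(Z)+\bM(\Pi_\rho Z)$ when $r\leq\rho$, and by $C\bM(S)/r$ when $r>\rho$. By \eqref{Qpoint} and \eqref{Spoint},
\[
\Ex I_\sigma^\infty(Z+\Pi_\rho Z)\leq C\sigma^{-d-3}I_\sigma^\rho(Z)\to0.
\]
We can therefore choose $\rho_j\to0$ and grids such that $T_j:=\Pi_{\rho_j}T$ satisfies $T_j\to T$ and $I_\sigma^{a_0}(T+T_j)\to0$. By the proof of Lemma~\ref{lemcut}, the discs in \eqref{defMeas} with $r>a_0$ form a set of finite weighted measure. Their contribution also tends to zero, by dominated convergence along subsequences.
\end{proof}

\section{The limit as $\sigma\uparrow1$}\label{sectlim}

It remains to recover the mass from the quantities $\Phi_r$.

\begin{lemma}\label{lemmass}
For every $T\in\cF_k(K)$, $\Phi_r(T)$ increases to $\bM(T)\in[0,\infty]$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{bounds}, we may assume that $\sup_r\Phi_r(T)<\infty$. Items~\ref{g1} and \ref{g2} of Lemma~\ref{lemgrid}, with Markov's inequality, then provide grids for which the chains $\Pi_\rho T$ have bounded mass and converge to $T$. So $\bM(T)<\infty$. By (F2) and (F3), $T$ is a rectifiable set $\cM$, and its slices are the finite sets $\cM\cap P$.

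For a finite set $X$ we have $N_r(X)=\#X$ when $r$ is small. Moreover, $\bF_r(X)-\bF_{2r}(X)\to0$, since $\bF_r(X)$ is monotone and bounded. Lemma~\ref{lemsharp} shows that $\bF_r(X)\uparrow\#X$. By monotone convergence and Crofton's formula, $\Phi_r(T)\uparrow\cH^k(\cM)=\bM(T)$.
\end{proof}

\begin{theorem}\label{thmlim}
Let $1\leq k<n$, let $\Omega\subseteq\Real^n$ be bounded and open, let $K\subseteq\Omega$ be compact, and let $c_{n,k}$ be given by \eqref{const}.
\begin{enumerate}
\item\label{m1} For every $T\in\cF_k(K)$,
\[
\lim_{\sigma\uparrow1}(1-\sigma)\Meas_\sigma(T,\Omega)=c_{n,k}\bM(T).
\]
In particular, the limit is finite if and only if $T$ is a rectifiable set of finite $\cH^k$-measure.
\item\label{m2} If $\sigma_j\to1$ and $T_j\to T$ in $\cF_k(K)$, then
\[
\liminf_{j\to\infty}(1-\sigma_j)\Meas_{\sigma_j}(T_j,\Omega)\geq c_{n,k}\bM(T).
\]
\item\label{m3} Suppose that $\sigma_j\to1$, $T_j\in\cF_k(K)$, and $(1-\sigma_j)\Meas_{\sigma_j}(T_j,\Omega)$ is bounded. Then $\{T_j\}$ is relatively compact if and only if $\{\partial T_j\}$ is, and every limit point is a rectifiable set of finite $\cH^k$-measure.
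\end{enumerate}
Thus, $(1-\sigma)\Meas_\sigma(\cdot,\Omega)$ converges to $c_{n,k}\bM$ on $\cF_k(K)$ both pointwise and in the sense of $\Gamma$-convergence.
\end{theorem}

\begin{proof}
We begin with Item~\ref{m2}. Let $T'\in\cF_k(K)$ have finite $\sigma$-measure. By Lemma~\ref{lemcut} and \eqref{equivPhi}, the integral
\[
J_\sigma:=\int_0^{a_0}\Phi_r(T')\,r^{-\sigma}dr
\]
is finite. A change of variables gives $\int_0^{a_0}\Phi_{2r}(T')\,r^{-\sigma}dr\geq2^{\sigma-1}J_\sigma$. Because $J_\sigma$ is finite, we may integrate Lemma~\ref{lemsharp} and subtract, to find that
\[
I_\sigma^{a_0}(T')\geq\theta_\sigma J_\sigma,\qquad\theta_\sigma:=1-2(d+1)(1-2^{\sigma-1}).
\]
Notice that $\theta_\sigma\to1$ as $\sigma\uparrow1$. When $\theta_\sigma>0$, Lemma~\ref{lemcut} and \eqref{mono} yield
\begin{equation}\label{lower}
(1-\sigma)\Meas_\sigma(T',\Omega)\geq c_{n,k}\,\theta_\sigma\,\rho^{1-\sigma}\,\Phi_\rho(T')\qquad\text{for all }\rho\leq a_0.
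\end{equation}
This inequality is trivially true when the $\sigma$-measure of $T'$ is infinite. Apply it with $T'=T_j$ and $\sigma=\sigma_j$. Since $\Phi_\rho$ is continuous in the flat norm, the lower limit in Item~\ref{m2} is at least $c_{n,k}\Phi_\rho(T)$. Now let $\rho\downarrow0$ and use Lemma~\ref{lemmass}.

The lower bound in Item~\ref{m1} is Item~\ref{m2} for a constant sequence. For the upper bound, Lemma~\ref{lemcut} and \eqref{bounds} give
\[
(1-\sigma)\Meas_\sigma(T,\Omega)\leq c_{n,k}\,a_0^{1-\sigma}\,\bM(T)+C_*(1-\sigma)/\sigma.
\]
The statement about rectifiability is (F2). Finally, Item~\ref{m3} follows from Theorem~\ref{thmcpt}, Item~\ref{m2}, and (F2).
\end{proof}

In the setting of \cite{S20}, the theorem has the following consequence. Let $\cC_j\subseteq K$ be $C^1$ curves with a bounded number of endpoints, and suppose that $\sigma_j\to1$ and $(1-\sigma_j)\Len_{\sigma_j}(\cC_j,\Omega)\leq\lambda$. Then a subsequence converges in the flat norm to a rectifiable set of length at most $\lambda/(2\alpha_{n-1}^2)$, even if the lengths of the $\cC_j$ are unbounded. We also obtain the convergence of minimizers.

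\begin{corollary}
Let $T_0\in\cF_k(K)$ have finite mass, and let $T_\sigma$ be minimizers as in Corollary~\ref{corPlat}. Every sequence $\sigma_j\to1$ has a subsequence along which $T_{\sigma_j}$ converges to a chain $T_*$ of least mass in $\{T\in\cF_k(K)\ |\ \partial T=\partial T_0\}$. Moreover, $(1-\sigma)\Meas_\sigma(T_\sigma,\Omega)\to c_{n,k}\bM(T_*)$ as $\sigma\uparrow1$.
\end{corollary}

\begin{proof}
By minimality and Item~\ref{m1} of Theorem~\ref{thmlim}, every competitor $T$ satisfies
\[
\limsup_{\sigma\uparrow1}(1-\sigma)\Meas_\sigma(T_\sigma,\Omega)\leq c_{n,k}\bM(T).
\]
Item~\ref{m3} gives a convergent subsequence, whose limit $T_*$ is a competitor. By Item~\ref{m2}, the lower limit along this subsequence is at least $c_{n,k}\bM(T_*)$. Both assertions follow.
\end{proof}

\section{Appendix: a deformation theorem}

White \cite{W99a} showed that an arbitrary flat chain is approximated by cubical chains determined by its intersections with the dual grid. Since we need to compare nested grids, we give a direct proof of the version used above.

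\begin{proof}[Proof of Lemma~\ref{lemgrid}]
Fix $O$, and use coordinates in which it is the identity. For each $i$, the hyperplanes $x_i\in y_i+\rho\Int$, which we call walls, cut $\Real^n$ into slabs. Let $T$ be a polyhedral chain of any dimension, none of whose faces lies in a wall. This holds for a.e.\ $y_i$. Cut $T$ along the walls.

Let $H_iT$ be the chain swept out when each piece is moved parallel to $\be_i$ onto the middle hyperplane of its slab. Let $A_iT$ be the sum of two kinds of terms: the projections of the pieces onto these hyperplanes, and the products of the slices of $T$ by the walls with segments of length $\rho$ that are parallel to $\be_i$ and bisected by the wall. The boundary of the chain swept out by a piece consists of the piece, its projection, and the chain swept out by its boundary. Summing over the pieces, we find that
\[
T+A_iT=\partial H_iT+H_i\partial T,\qquad\bM(H_iT)\leq\rho\bM(T),\qquad\Ex\bM(A_iT)\leq2\bM(T).
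\]
The last bound comes from the coarea formula, averaging over $y_i$ only. The first identity implies that $A_i$ commutes with $\partial$.

We claim that $A_n\cdots A_1T=\Pi_\rho T$ almost surely. Let $T$ have dimension $k$, and expand the product according to the set $I$ of coordinates in which $T$ is sliced. The corresponding term slices $T$ by the dual cells of dimension $n-|I|$ orthogonal to the directions in $I$. It then collapses each slice to the center of its cell and multiplies by a cube in those directions. If $|I|<k$, the slices have positive dimension and collapse to zero. If $|I|>k$, they are almost surely empty. The terms with $|I|=k$ add up to $\Pi_\rho T$, which proves the claim.

It follows that $\Pi_\rho$ commutes with $\partial$. With $H:=\sum_iH_iA_{i-1}\cdots A_1$, the independence of the $y_i$ gives
\begin{equation}\label{homotopy}
T+\Pi_\rho T=\partial HT+H\partial T,\qquad\Ex\bM(HT)\leq C\rho\bM(T),\qquad\Ex\bM(\Pi_\rho T)\leq C\bM(T).
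\end{equation}
A sum of cells $S$ satisfies $\bM(\partial S)\leq2n\bM(S)/\rho$. Applying the last bound in \eqref{homotopy} to the chains $R$ and $S$ in \eqref{defF}, we obtain
\begin{equation}\label{Picont}
\Ex\bM(\Pi_\rho T)\leq C\bF_\rho(T),\qquad\Ex\bF(\Pi_\rho T)\leq C\bF(T).
\end{equation}
Thus $\Pi_\rho$ extends by continuity to flat chains. The statement about $K$ follows by approximation, since $G\cup G^*$ has diameter at most $\sqrt n\rho$.

Item~\ref{g1}) For polyhedral $T$, the expected mass of the cells of $\Pi_\rho T$ with a given direction is $\rho^{-d}\int_{\Real^n}\langle T,p+G^*\rangle\,dp$, where $G^*$ is one dual cell orthogonal to that direction. Use Fubini's theorem over the planes parallel to $G^*$, average over $O$, and compare with \eqref{Qzero}. This gives the identity, which extends to flat chains by continuity. The inequalities follow from \eqref{Picont}, applied to the slices, and from \eqref{bounds}.

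Item~\ref{g2}) The inequality is part of \eqref{Picont}. The limit holds for polyhedral chains by \eqref{homotopy}, and for all flat chains by density and \eqref{Picont}.

Item~\ref{g3}) Use the same $O$ and $y$ for all the side lengths $\rho_j:=2^{-j}\rho$. Each of the resulting grids has the distribution of a random grid of its side length. Each dual $d$-cell of level $j$ is a union of dual $d$-cells of level $j+1$. Also, a primal $k$-cell of level $j+1$ meets no dual $d$-cell of that level other than its own. It follows that $\Pi_{\rho_j}\Pi_{\rho_{j+1}}=\Pi_{\rho_j}$, first for polyhedral chains and then by continuity for flat chains.

A primal cell of level $j+1$ is a product of points and intervals, and none of its faces lies in a wall of level $j$. The operator $A_i$ of level $j$ acts only on the $i$th factor. It sends a point to a point, and an interval either to zero or to an interval twice as long. Hence the operator $H$ of level $j$ satisfies $\bM(HW)\leq C\rho_j\bM(W)$ for every sum $W$ of such cells. Taking $W$ to be the cycle $\Pi_{\rho_{j+1}}Z$, we obtain chains $S_j:=HW$ with
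\[
\partial S_j=\Pi_{\rho_j}Z+\Pi_{\rho_{j+1}}Z,\qquad\Ex\bM(S_j)\leq C\rho_jQ_{\rho_{j+1}}(Z).
\]
By hypothesis, $S:=\sum_{j\geq0}S_j$ converges in mass almost surely. Its boundary is $\Pi_\rho Z+\lim_j\Pi_{\rho_j}Z$, and by Item~\ref{g2} this limit is $Z$ almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM11} L. Ambrosio, G. De Philippis, and L. Martinazzi. Gamma-convergence of nonlocal perimeter functionals. \emph{Manuscripta Math.} 134 (2011), 377--403.

\bibitem{Ba51} T. Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.} 2 (1951), 990--993.

\bibitem{B25} P. Bouafia. Fractional currents and Young geometric integration. arXiv:2503.09298.

\bibitem{BBM01} J. Bourgain, H. Brezis, and P. Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem{CRS10} L. Caffarelli, J.-M. Roquejoffre, and O. Savin. Nonlocal minimal surfaces. \emph{Comm. Pure Appl. Math.} 63 (2010), 1111--1144.

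\bibitem{CFP24} M. Caselli, M. Freguglia, and N. Picenni. A nonlocal approximation of the area in codimension two. arXiv:2406.13696.

\bibitem{CFP26} M. Caselli, M. Freguglia, and N. Picenni. Another look at a notion of fractional mass in codimension two. arXiv:2607.00810.

\bibitem{CHKOP24} M. Cicalese, T. Heilmann, A. Kubin, F. Onoue, and M. Ponsiglione. A notion of $s$-fractional mass for $1$-currents in higher codimension. arXiv:2403.03901.

\bibitem{D02} J. D\'avila. On an open question about functions of bounded variation. \emph{Calc. Var. Partial Differential Equations} 15 (2002), 519--527.

\bibitem{Fed} H. Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{F66} W. H. Fleming. Flat chains over a finite coefficient group. \emph{Trans. Amer. Math. Soc.} 121 (1966), 160--186.

\bibitem{GW95} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24 (1995), 296--317.

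\bibitem{GG45} A. W. Goodman and R. E. Goodman. A circle covering theorem. \emph{Amer. Math. Monthly} 52 (1945), 494--498.

\bibitem{J99} R. L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.

\bibitem{MS23} C. Mihaila and B. Seguin. A definition of fractional $k$-dimensional measure: bridging the gap between fractional length and fractional area. arXiv:2303.11542.

\bibitem{MS26} C. Mihaila and B. Seguin. First variation of the fractional $k$-dimensional measure: extending the concept of nonlocal curvature to submanifolds. arXiv:2606.24043.

\bibitem{PPS18} R. Paroni, P. Podio-Guidugli, and B. Seguin. On the nonlocal curvatures of surfaces with or without boundary. \emph{Commun. Pure Appl. Anal.} 17 (2018), 709--727.

\bibitem{P04} A. C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.

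\bibitem{Sa98} E. Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} 152 (1998), 379--403.

\bibitem{S20} B. Seguin. A fractional notion of length and an associated nonlocal curvature. \emph{J. Geom. Anal.} 30 (2020), 161--181. Corrected version: arXiv:1808.08654.

\bibitem{Se24} J. Serra. Nonlocal minimal surfaces: recent developments, applications, and future directions. \emph{SeMA J.} 81 (2024), 165--191.

\bibitem{St26} S. Steinerberger. A remark on the odd area of unit disks. arXiv:2606.08337.

\bibitem{V91} A. Visintin. Generalized coarea formula and fractal sets. \emph{Japan J. Indust. Appl. Math.} 8 (1991), 175--201.

\bibitem{W99a} B. White. The deformation theorem for flat chains. \emph{Acta Math.} 183 (1999), 255--271.

\bibitem{W99b} B. White. Rectifiability of flat chains. \emph{Ann. of Math.} 150 (1999), 165--184.

\bibitem{Z19} R. Z\"ust. Functions of bounded fractional variation and fractal currents. arXiv:1802.07125.

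\end{thebibliography}

\end{document}
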